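\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\W{\mathcal{W}}
\def\M{\mathcal{M}}
\def\ind{\operatorname{ind}}
\def\Iso{\operatorname{Iso}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\fd{\hfill$\square$}
\title{\emph{The Kruskal--Zabusky--Lax minimum problem\\ for the periodic KdV equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H_0,H_1,\dots$ be the conserved quantities of the Korteweg--de Vries equation on functions of period one and mean zero. We solve the problem of minimizing $H_N$ with $H_0,\dots,H_{N-1}$ prescribed, for every $N$ and all attainable constraints. The minimizers form exactly one isospectral torus, and every local minimizer is global. Whether a potential is a minimizer depends only on the labels of its open gaps, through an explicit parity rule. We also determine which values the conserved quantities can take, and we prove that every $g$-gap potential minimizes $H_{2g}$ among smooth almost periodic functions. The proofs compare the Landau--Ginzburg superpotentials of two spectral curves.

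\bigskip\noindent MSC (2020) primary: 35Q53, 37K10; secondary: 34L40, 30C20, 14H70.
\end{abstract}

\tableofcontents

\section{Introduction}
The Korteweg--de Vries (KdV) equation $q_t=-q_{xxx}+6qq_x$ for real functions of period one has an infinite sequence of conserved quantities, which begins with
$$
H_{-1}=\frac12\int_0^1q\,dx,\qquad H_0=\frac12\int_0^1q^2\,dx,\qquad H_1=\int_0^1\Big(\frac12q_x^2+q^3\Big)dx.
$$
The subject of this paper is the variational problem
\begin{equation}\label{problem}
\text{minimize } H_N(q)\quad\text{subject to}\quad H_j(q)=c_j,\quad j=-1,\dots,N-1.
\end{equation}
It was suggested by Kruskal and Zabusky, and Lax \cite{Lax} based his construction of periodic finite-gap solutions on it.

Our aim is to answer three questions about (\ref{problem}). Is the minimizer unique up to isospectral deformations? Which potentials are minimizers? Which constraints can be met? The answers are Theorems \ref{main} and \ref{range}. To describe the first two, split the set of labels of the open gaps of $-d^2/dx^2+q$ into maximal blocks of consecutive integers. Add up the lengths of the blocks, rounding the length up to an even number whenever the block does not contain $1$. Then $q$ is a minimizer exactly when this sum is at most $N$. Every nonempty constraint set contains exactly one isospectral torus of such potentials.

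Let us recall what is known. Lax \cite{Lax} showed that the minimum is attained and that, for nondegenerate constraints, the minimizers lie on $N$-dimensional invariant tori. He and Novikov \cite{Novikov} proved that solutions of the Euler--Lagrange equation have at most $N$ open gaps. That equation does not single out the minimizers, because every $N$-gap potential is a critical point. For $N=1$ the minimizers are the classical cnoidal waves. Nivala and Deconinck \cite{ND} used higher conserved quantities as local Lyapunov functionals near periodic finite-gap solutions. On the real line, Maddocks and Sachs \cite{MS} proved that multisolitons are local constrained minimizers. The global statement on the line is due to Albert and Nguyen \cite{AN} for two solitons and to Laurens \cite{Laurens} in general. We are not aware of an answer to the three questions in the original periodic setting for any $N\geq2$. The answer differs from the one on the line: for instance, a potential whose open gaps are the first and the third is a saddle point for $N=2$.

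Part of our approach resembles Rejeb's computation \cite{Rejeb} of prepotentials on Hurwitz spaces of genus one. There, a covering $\lambda$ is described by the expansion coefficients of an Abelian integral at the poles of $\lambda$. Bell polynomials turn these coefficients into the Laurent coefficients of the Landau--Ginzburg superpotential, that is, of $\lambda$ written as a function of the Abelian integral. Derivatives in flat coordinates are then read off from periods of normalized differentials.

Similar objects appear on the spectral curve of a finite-gap potential. The Abelian integral is the quasimomentum, its expansion coefficients are the $H_j$, and the action variables are among the flat coordinates. The constraints in (\ref{problem}) then say that two superpotentials agree to high order at infinity. The main step is to subtract the two superpotentials on the intersection of their domains, where the sign of the imaginary part of the difference is known on the whole boundary. This gives a nonlinear version of Descartes' rule of signs, Theorem \ref{signs}. With it, (\ref{problem}) can be treated like the linear moment problems of Markov and Krein \cite{KS}.

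\medskip

Section 2 collects the facts on the KdV hierarchy that we quote and defines the index of a set of gaps. Section 3 contains the technical results on Abelian integrals and superpotentials. The main theorem, some special cases and applications are in Section 4. Section 5 removes the assumption of periodicity.

\section{Preliminaries}
\subsection{Conserved quantities}
The facts in this subsection are classical; see \cite{Lax,Novikov,DMN,KP}. Define differential polynomials by
$$
\sigma_1=q,\qquad \sigma_{m+1}=-\sigma_m'-\sum_{i=1}^{m-1}\sigma_i\sigma_{m-i},
$$
and put
\begin{equation}\label{H-def}
H_j(q):=\frac{(-1)^{j+1}}{2}\langle\sigma_{2j+3}\rangle,\qquad j\geq-1,
\end{equation}
where $\langle\cdot\rangle$ is the mean value in $x$. We use the following properties.
\begin{itemize}
\item[1.] After integration by parts,
\begin{equation}\label{H-form}
H_j(q)=\tfrac12\big\langle (q^{(j)})^2\big\rangle+\big\langle U_j(q,\dots,q^{(j-1)})\big\rangle,\qquad j\geq0.
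\end{equation}
Each monomial of the polynomial $U_j$ has $d\geq3$ factors, which carry $2j+4-2d$ derivatives in total.
\item[2.] For a constant $a$, the difference $H_j(q+a)-H_j(q)$ is an affine function of the $H_i(q)$ with $i<j$. Replacing $q(x)$ by $L^2q(Lx)$ multiplies $H_j$ by $L^{2j+4}$.
\item[3.] Suppose that a smooth real periodic $q$ satisfies a stationary equation
\begin{equation}\label{stationary}
\sum_{j=-1}^Na_j\frac{\delta H_j}{\delta q}=0,\qquad (a_{-1},\dots,a_N)\in\R^{N+2}\setminus\{0\}.
\end{equation}
Then the spectrum of $-d^2/dx^2+q$ on the line has at most $N$ bounded gaps.
\end{itemize}
By the second property, there is no loss in taking period one and mean zero, and we do so until Section 5. Let $\W^N$ be the Sobolev space of real functions of period one and mean zero with $N$ derivatives in $L^2$. For $c=(c_0,\dots,c_{N-1})\in\R^N$ put
$$
\M_N(c):=\big\{q\in\W^N:\ H_j(q)=c_j,\ 0\leq j<N\big\}.
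$$
We call $c$ \emph{attainable} if $\M_N(c)$ is not empty.

\begin{Lemma}\label{compact}
Let $q_m\in\W^N$, with $H_0(q_m)$ and $H_N(q_m)$ bounded above. Then a subsequence converges weakly to some $q\in\W^N$. Along it, $H_j(q_m)\to H_j(q)$ for $j<N$, and $H_N(q)\leq\liminf H_N(q_m)$. If $H_N(q_m)\to H_N(q)$, the convergence is strong.
\end{Lemma}
\emph{Proof:} The case $N=0$ is clear. For $N\geq1$, the H\"older and Gagliardo--Nirenberg inequalities bound the mean of a monomial of $U_N$ with $d$ factors by $C\|q^{(N)}\|_{L^2}^{\theta}\|q\|_{L^2}^{d-\theta}$, where $\theta=(2N+3-\frac32d)/N<2$. Hence $(q_m)$ is bounded in $\W^N$. The rest follows from (\ref{H-form}) and the compactness of the embedding $\W^N\subset C^{N-1}$.
\fd

\begin{Lemma}\label{exist}
If $c$ is attainable, then $H_N$ attains its minimum on $\M_N(c)$. Every local minimizer is smooth and has finitely many open gaps.
\end{Lemma}
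\emph{Proof:} Existence follows from Lemma \ref{compact}. At a local minimizer the differentials of $H_0,\dots,H_N$ on $\W^N$ are linearly dependent, since otherwise $(H_0,\dots,H_N)$ would be an open map there. So (\ref{stationary}) holds in the sense of distributions. Let $M$ be the largest index with $a_M\neq0$. If $M=0$, then $q=0$. If $M\geq1$ and $q\in\W^s$ with $s\geq M$, then (\ref{H-form}) and (\ref{stationary}) show that $q^{(2M)}$ has Sobolev regularity $s-2M+2$, so $q\in\W^{s+2}$. Thus $q$ is smooth, and the third property applies.
\fd

\subsection{Gaps and action variables}
Let $\lambda_0<\lambda_1^-\leq\lambda_1^+<\lambda_2^-\leq\lambda_2^+<\cdots$ be the periodic and antiperiodic eigenvalues of $-d^2/dx^2+q$. They depend continuously on $q$, and analytically as long as they are simple. The set of open gaps is
$$
S(q):=\{n\in\N:\ \lambda_n^-<\lambda_n^+\},\qquad \N=\{1,2,\dots\}.
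$$
We write $\Iso(q)$ for the set of potentials in $\W^0$ with the same eigenvalues as $q$. The next theorem is proved in \cite{KP}; see also \cite[Theorem 1.1]{KM}.

\begin{Thm}\label{Birkhoff}
There are coordinates $(u_n,v_n)_{n\geq1}$ which, for every $N\geq0$, define a real analytic diffeomorphism of $\W^N$ onto the space of sequences with $\sum n^{2N+1}(u_n^2+v_n^2)<\infty$. The actions $I_n=\frac12(u_n^2+v_n^2)$ have the following properties.
\begin{description}
\item[i)] $I_n>0$ if and only if $n\in S(q)$, and $\Iso(q)$ is the torus on which all the actions take the same values as at $q$.
\item[ii)] On $\W^N$, each of $H_0,\dots,H_N$ is a real analytic function of the actions alone.
\end{description}
\end{Thm}
For a finite set $T\subset\N$, let $\R_+^T$ be the closed orthant of action sequences supported in $T$. By ii), each $H_j$ extends analytically to a neighborhood of $\R_+^T$ in $\R^T$. We write
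$$
\omega_j(n):=\frac{\partial H_j}{\partial I_n}.
$$

\subsection{The index of a set of gaps}
\begin{Def}
Let $S\subset\N$. An $S$-chain of length $m$ is a sequence of positive integers $n_1<\dots<n_m$ such that $n_m,n_{m-2},n_{m-4},\dots$ belong to $S$. The index $\ind S$ is the supremum of the lengths of $S$-chains, with $\ind\emptyset=0$.
\end{Def}
Deleting the first term of a chain leaves a chain. So there are $S$-chains of every positive length up to $\ind S$. The index is finite if and only if $S$ is finite.

\begin{Lemma}\label{index}
Split a finite set $S$ into maximal blocks of consecutive integers. Let $\ell_0\geq0$ be the length of the block containing $1$, and let $\ell_1,\dots,\ell_r$ be the lengths of the others. Then
\begin{equation}\label{index-formula}
\ind S=\ell_0+2\sum_{i=1}^r\Big\lceil\frac{\ell_i}{2}\Big\rceil .
\end{equation}
\end{Lemma}
\emph{Proof:} For a chain of length $m$, the set $A=\{n_m,n_{m-2},\dots\}\subset S$ contains no two consecutive integers. Moreover $m\leq 2|A|$, and $m=2|A|-1$ if $1\in A$. Conversely, such a set $A$ gives a chain of length $2|A|$, or $2|A|-1$ if $1\in A$, by adjoining $n-1$ for each $n\in A\setminus\{1\}$. We can maximize this length block by block. A block of length $\ell$ that avoids $1$ contributes $2\lceil\ell/2\rceil$. The block $\{1,\dots,\ell_0\}$ contributes at most $\ell_0$, and the choice $\ell_0,\ell_0-2,\dots$ achieves this.
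\fd

\medskip

In particular $|S|\leq\ind S\leq2|S|$. The equality $\ind S=|S|$ means that all blocks avoiding $1$ have even length. This is a one-sided form of Gale's evenness condition for cyclic polytopes \cite{Gale}. Indices of this kind are standard in the theory of discrete moment spaces \cite{KS}.

\section{Abelian integrals and their Laurent coefficients}
\subsection{The quasimomentum and the superpotential}
A \emph{$g$-gap set} is a set $E=[\lambda_0,\infty)\setminus\bigcup_n(\lambda_n^-,\lambda_n^+)$, where the $g$ gaps are nonempty and have disjoint closures in $(\lambda_0,\infty)$. Put
\begin{equation}\label{R}
R(\lambda):=(\lambda-\lambda_0)\prod_n(\lambda-\lambda_n^-)(\lambda-\lambda_n^+).
\end{equation}
We work in the upper half-plane $\C_+$, and values on $\R$ are limits from above. We take $z=\sqrt\lambda$ in the first quadrant and $\sqrt R\sim z^{2g+1}$ at infinity. The \emph{quasimomentum} of $E$ is
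$$
p(\lambda):=\int_{\lambda_0}^{\lambda}\frac{P_0(t)\,dt}{2\sqrt{R(t)}},
$$
where $P_0$ is the monic polynomial of degree $g$ for which the integral over each gap vanishes.

The polynomial $P_0$ has one zero in each gap. By the Schwarz--Christoffel formula, $p$ maps $\C_+$ conformally onto a \emph{comb}
\begin{equation}\label{comb}
\Pi(h):=\{k\in\C:\ \re k>0,\ \im k>h(\re k)\}.
\end{equation}
Here the \emph{height function} $h:(0,\infty)\to[0,\infty)$ vanishes except at $g$ points. The half-line $(-\infty,\lambda_0)$ goes to the imaginary axis, $E$ goes to the real axis, and each gap goes to the two sides of a vertical slit.

Near infinity, $p$ is an odd convergent Laurent series in $z$ with real coefficients. We define numbers $x_r$ and $H_j(E)$ by
\begin{equation}\label{p-Laurent}
p=z\Big(1-\sum_{r\geq1}x_rz^{-2r}\Big),\qquad x_{j+2}=4^{-j-1}H_j(E).
\end{equation}
Suppose that $E$ is the spectrum of a finite-gap potential $q$ of period one. We then have the following classical facts \cite{MO,DMN,KP,KK}. The Hill discriminant of $q$ is $2\cos p$, so $E$ determines $\Iso(q)$. The $n$-th gap goes to the slit based at $\pi n$, so the support of $h$ is $\pi S(q)$. Finally,
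\begin{equation}\label{action}
H_j(E)=H_j(q),\qquad I_n=\frac2\pi\int_{\lambda_n^-}^{\lambda_n^+}\im p\,d\lambda .
\end{equation}

The curve $y^2=R(\lambda)$ is a double covering of the sphere with one pole, of order two. On it, $I_n$ is a constant multiple of the period $\oint\lambda\,dp$ around the $n$-th gap, which is a flat coordinate of the type $\oint_a\lambda\phi$ in \cite{Rejeb}. Following that paper, we call the inverse map
$$
\lambda=p^{-1}:\Pi(h)\longrightarrow\C_+
$$
the \emph{superpotential} of $E$. Let $\mathcal B_{n,\ell}$ be the partial ordinary Bell polynomials, defined by $(\sum_{r\geq1}x_rt^r)^\ell=\sum_n\mathcal B_{n,\ell}\,t^n$.

\begin{Prop}\label{Bell}
Near infinity, $\lambda(k)=k^2+\sum_{j\geq-1}f_jk^{-2j-2}$, where $f_{-1}=2x_1$ and
\begin{equation}\label{f}
f_j=\frac1{j+1}\sum_{\ell=1}^{j+2}(-1)^{\ell-1}\binom{2j+2}{\ell}\mathcal B_{j+2,\ell}(x_1,\dots,x_{j+3-\ell}),\qquad j\geq0.
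\end{equation}
In particular, $f_j-2^{-2j-1}H_j(E)$ is a universal polynomial in the $H_i(E)$ with $i<j$.
\end{Prop}
\emph{Proof:} Inverting (\ref{p-Laurent}) gives the form of the expansion and the value of $f_{-1}$. For $j\geq0$, integration by parts on a large circle gives
$$
f_j=\frac1{2\pi{\rm i}}\oint\lambda\,k^{2j+1}dk=-\frac1{j+1}\cdot\frac1{2\pi{\rm i}}\oint p^{2j+2}z\,dz .
$$
The binomial expansion of $p^{2j+2}$ yields (\ref{f}). The term with $\ell=1$ is $2x_{j+2}$, and the other terms involve only $x_1,\dots,x_{j+1}$.
\fd

\subsection{Normalized differentials of the second kind}
Fix a finite set $T\subset\N$ and let $I\in\R_+^T$. In this subsection the product in (\ref{R}) runs over $n\in T$, so $R$ has a double root at each closed gap with label in $T$. For $j\geq0$ define
$$
\Omega_j(\lambda):=\int_{\lambda_0}^\lambda\frac{P_j(t)\,dt}{2\sqrt{R(t)}},
$$
where the real polynomial $P_j$ of degree $|T|+j$ is subject to
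\begin{equation}\label{normalization}
\frac{P_j}{\sqrt R}=(2j+1)z^{2j-1}+\mathcal O(z^{-3}),\qquad
\int_0^\pi\frac{P_j(t_n(\theta))}{\sqrt{|R_n(t_n(\theta))|}}\,d\theta=0\quad(n\in T).
\end{equation}
Here $R_n=R/\big((\lambda-\lambda_n^-)(\lambda-\lambda_n^+)\big)$ and $t_n(\theta)=\lambda_n^-\cos^2\frac\theta2+\lambda_n^+\sin^2\frac\theta2$.

For an open gap, the second condition says that $d\Omega_j$ has zero integral over the gap. For a closed gap, it says that $P_j$ vanishes there, so the corresponding factor cancels from $P_j/\sqrt R$. In both cases it forces a zero $\xi_n\in[\lambda_n^-,\lambda_n^+]$ of the polynomial. The first condition fixes the coefficients of $P_j$ of degree at least $|T|$. A nonzero polynomial of degree less than $|T|$ cannot have $|T|$ zeros, so the linear system for the other coefficients is nondegenerate. Hence $P_j$ exists, is unique, and depends continuously on $I\in\R_+^T$.

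The function $\Omega_j$ is real on the spectrum and imaginary on $(-\infty,\lambda_0)$. Its real part is constant on each gap. At infinity it is an odd Laurent series $z^{2j+1}+\mathcal O(z^{-1})$. Up to sign, the $d\Omega_j$ are the counterparts of the differentials denoted by $\Psi$ in \cite{Rejeb}.

The next formula is well known in finite-gap theory. We prove it because we need it at closed gaps as well.

\begin{Prop}\label{frequency}
For $I\in\R_+^T$, $n\in T$ and $j\geq0$, we have $\omega_j(n)=2^{2j+1}\Omega_j(\lambda_n^-)$.
\end{Prop}
\emph{Proof:} Assume first that $I_n>0$ for all $n\in T$. Let $\delta$ be a derivative with respect to $I$ at fixed $\lambda$. The function $\delta p$ is holomorphic in $\C_+$ and has at most inverse square root singularities at the roots of $R$. It is real on the spectrum. It is imaginary on the rest of $\R$, because there $\re p$ is $0$ or $\pi n$, independently of $I$. Thus $\im(\Omega_j\delta p)$ equals $\Omega_j(\lambda_n^-)\,\delta\im p$ on the $n$-th gap and vanishes elsewhere on $\R$. By (\ref{action}),
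$$
\int_\R\im(\Omega_j\delta p)\,d\lambda=\frac\pi2\sum_{n\in T}\Omega_j(\lambda_n^-)\,\delta I_n .
$$
Near infinity, $\Omega_j\delta p$ is a Laurent series in $\lambda$ with real coefficients. Since $H_{-1}=0$, formula (\ref{p-Laurent}) shows that the coefficient of $\lambda^{-1}$ is $-4^{-j-1}\delta H_j$. By Cauchy's theorem in a large half-disc, the integral above equals $\pi4^{-j-1}\delta H_j$. This proves the formula in the open orthant.

The left side is continuous on $\R_+^T$. The number $\Omega_j(\lambda_n^-)$ is a sum of integrals of $P_j/(2\sqrt R)$ over the intervals that separate $\lambda_0$ and the gaps with labels in $T$. On such an interval, near the $m$-th gap, the integrand is bounded by
$$
\frac{C|\lambda-\xi_m|}{\sqrt{|\lambda-\lambda_m^-|\,|\lambda-\lambda_m^+|}}\leq C'\operatorname{dist}\big(\lambda,[\lambda_m^-,\lambda_m^+]\big)^{-1/2},
$$
locally uniformly in $I$. Near $\lambda_0$ it is $\mathcal O(|\lambda-\lambda_0|^{-1/2})$. After an affine parametrization of each interval, dominated convergence shows that the right side is continuous on $\R_+^T$ too.
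\fd

\medskip

The proof of the following proposition counts zeros in the manner of Krichever and of Bikbaev and Kuksin; see \cite{BK}.

\begin{Prop}\label{minors}
At every finite-gap potential, and for all positive integers $n_1<\dots<n_m$,
\begin{equation}\label{det}
\det\big(\omega_j(n_i)\big)_{0\leq j\leq m-1,\ 1\leq i\leq m}>0 .
\end{equation}
The gaps $n_i$ may be open or closed.
\end{Prop}
\emph{Proof:} Choose $T$ containing $S(q)$ and all the $n_i$. Suppose that the determinant vanishes at a point of $\R_+^T$. By Proposition \ref{frequency}, a nontrivial real combination $\Omega$ of $\Omega_0,\dots,\Omega_{m-1}$ vanishes at $\lambda_0$ and at all the points $\lambda_{n_i}^\pm$. It is not identically zero, because the $\Omega_j$ have poles of different orders. Its numerator has a zero $\xi_n\in[\lambda_n^-,\lambda_n^+]$ for each $n\in T$. Hence
$$
\Omega'(\lambda)=Q(\lambda)\,\frac{\prod_{n\in T}(\lambda-\xi_n)}{\sqrt{R(\lambda)}},\qquad Q\neq0,\quad \deg Q\leq m-1 .
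$$
The fraction is positive on the interior of the spectrum.

Consider the $m$ disjoint intervals $(\lambda_0,\lambda_{n_1}^-)$, $(\lambda_{n_1}^+,\lambda_{n_2}^-)$, \dots, $(\lambda_{n_{m-1}}^+,\lambda_{n_m}^-)$. The integral of $\Omega'$ over each of them is zero, and the gaps inside contribute nothing. So $Q$ changes sign in each of them, which is impossible.

The determinant therefore has constant sign on $\R_+^T$. At $I=0$ we have $\Omega_j=z^{2j+1}$ and $\omega_j(n)=(2\pi n)^{2j+1}$, and Vandermonde's formula shows that the sign is positive.
\fd

\subsection{Comparison of two superpotentials}
Let $d$ be a finitely supported real function on $(0,\infty)$, not identically zero. List its nonzero values from left to right. We denote by $s(d)$ the number of sign changes in this list, and by $\varepsilon(d)$ the sign of its last term.

\begin{Thm}[Rule of signs]\label{signs}
Let $E\neq\widetilde E$ be finite-gap sets with height functions $h$ and $\widetilde h$, and let $N\geq0$. Assume that $H_j(E)=H_j(\widetilde E)$ for $-1\leq j\leq N-1$. Then $d=h-\widetilde h$ is not identically zero, and $s(d)\geq N$. If $s(d)=N$, then
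$$
\varepsilon(d)\,\big(H_N(E)-H_N(\widetilde E)\big)>0 .
$$
\end{Thm}
\emph{Proof:} Let $\lambda$ and $\widetilde\lambda$ be the two superpotentials. By Proposition \ref{Bell},
\begin{equation}\label{contact}
\widetilde\lambda(k)-\lambda(k)=-\gamma\,k^{-2N-2}+\mathcal O(k^{-2N-4}),\qquad \gamma:=2^{-2N-1}\big(H_N(E)-H_N(\widetilde E)\big).
\end{equation}
If $h=\widetilde h$, then $\widetilde\lambda\circ\lambda^{-1}$ is an automorphism of $\C_+$, and (\ref{contact}) shows that it is the identity. This would give $E=\widetilde E$. So $d\neq0$.

Both superpotentials are defined on
$$
\Pi(h)\cap\Pi(\widetilde h)=\Pi\big(\max(h,\widetilde h)\big),
$$
which is again a comb. Let $w(k)$ map it conformally onto $\C_+$, with $w\sim k^2$ at infinity. By reflection, $w$ is a real Laurent series in $k^2$ near infinity. The inverse $k(w)$ extends continuously to $\R$. The slit based at $\kappa$ corresponds to a compact interval $J_\kappa\subset\R$. These intervals are disjoint and are ordered in the same way as the points $\kappa$. Put
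$$
G(w):=\widetilde\lambda(k(w))-\lambda(k(w)),\qquad \rho(t):=\im G(t),\quad t\in\R .
$$
The function $G$ is holomorphic in $\C_+$ and continuous up to $\R$.

We now find the sign of $\rho$. Both superpotentials are real on the two axes, so $\rho=0$ outside the intervals $J_\kappa$. For the same reason $\rho=0$ on $J_\kappa$ if $d(\kappa)=0$. Suppose that $d(\kappa)>0$. The whole slit belongs to the boundary of $\Pi(h)$, so $\im\lambda=0$ on it. Its upper part lies inside $\Pi(\widetilde h)$, where $\im\widetilde\lambda>0$, and on the remaining part $\im\widetilde\lambda=0$. Thus $\rho\geq0$ on $J_\kappa$, and $\rho$ is not identically zero there. If $d(\kappa)<0$, the same holds for $-\rho$.

The function $G$ extends by reflection to the complement of $\bigcup J_\kappa$ and vanishes at infinity. Cauchy's formula gives, for large $w$,
$$
G(w)=\frac1\pi\int_\R\frac{\rho(t)\,dt}{t-w}=-\frac1\pi\sum_{j\geq0}w^{-j-1}\int_\R t^j\rho(t)\,dt .
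$$
Comparing with (\ref{contact}), we obtain
\begin{equation}\label{moments}
\int_\R t^j\rho\,dt=0\quad(0\leq j<N),\qquad \int_\R t^N\rho\,dt=\pi\gamma .
\end{equation}
For each sign change of $d$, choose a point between the two intervals concerned. Let $Q$ be the monic polynomial of degree $s(d)$ with these points as roots. Then $\varepsilon(d)Q\rho$ is nonnegative and has positive integral. By (\ref{moments}), this is impossible if $s(d)<N$. If $s(d)=N$, it gives $\varepsilon(d)\gamma>0$.
\fd

\section{Solution of the minimum problem}
\subsection{The main result}
We first record what the results of Section 3 give on each side of the threshold $\ind S=N$.

\begin{Prop}\label{sufficient}
Let $q_0,q\in\M_N(c)$ be finite-gap potentials with $\ind S(q_0)\leq N$ and $q\notin\Iso(q_0)$. Then $H_N(q)>H_N(q_0)$.
\end{Prop}
\emph{Proof:} Let $h$ and $h_0$ be the height functions of $q$ and $q_0$, and put $d=h-h_0$ and $s=s(d)$. Theorem \ref{signs} gives $s\geq N$. Choose $n_1<\dots<n_{s+1}$ such that the numbers $d(\pi n_i)$ alternate in sign, the last sign being $\varepsilon(d)$. The inequality $d(\pi n)<0$ is possible only for $n\in S(q_0)$.

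If $\varepsilon(d)<0$, these integers form an $S(q_0)$-chain of length $s+1>N$, which is excluded. So $\varepsilon(d)>0$. Then $n_1,\dots,n_s$ is an $S(q_0)$-chain, and $s\leq N$. Hence $s=N$, and Theorem \ref{signs} gives the inequality.
\fd

\begin{Prop}\label{necessary}
A finite-gap potential $q\in\M_N(c)$ with $\ind S(q)>N$ is not a local minimizer of $H_N$ on $\M_N(c)$.
\end{Prop}
\emph{Proof:} Take an $S(q)$-chain $n_1<\dots<n_{N+1}$. We vary the actions $I_{n_i}$ and keep all the others fixed. By (\ref{det}) and the inverse function theorem, applied to the analytic extensions of the $H_j$, there is a smooth curve $I(t)$ through the actions of $q$ with
$$
H_j(I(t))=c_j\quad(j<N),\qquad H_N(I(t))=H_N(q)-t .
$$
By Cramer's rule and (\ref{det}) for $m=N$ and $m=N+1$, the derivative $I_{n_i}'(0)$ is nonzero and has the sign $(-1)^{N-i}$. The decreasing actions are therefore those with labels $n_{N+1},n_{N-1},\dots$. These labels lie in $S(q)$, so these actions are positive at $t=0$. Hence all actions stay nonnegative for small $t\geq0$.

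By Theorem \ref{Birkhoff}, $I(t)$ lifts to a continuous path in $\W^N$ starting at $q$. The path lies in $\M_N(c)$, and $H_N$ decreases strictly along it.
\fd

\begin{Thm}\label{main}
Let $N\geq0$ and let $c\in\R^N$ be attainable. For $q\in\M_N(c)$, the following statements are equivalent:
\begin{description}
\item[i)] $q$ is a global minimizer of $H_N$ on $\M_N(c)$;
\item[ii)] $q$ is a local minimizer of $H_N$ on $\M_N(c)$;
\item[iii)] $\ind S(q)\leq N$, where the index is given by (\ref{index-formula}).
\end{description}
The potentials with these properties form exactly one isospectral torus.
\end{Thm}
\emph{Proof:} Clearly i) implies ii). Lemma \ref{exist} and Proposition \ref{necessary} show that ii) implies iii).

Let $q$ satisfy iii), and let $q_*$ be any global minimizer. By Lemma \ref{exist}, such a $q_*$ exists and is a finite-gap potential. If $q_*\notin\Iso(q)$, Proposition \ref{sufficient} gives $H_N(q_*)>H_N(q)$, a contradiction. So every global minimizer lies in $\Iso(q)$. All the $H_j$ are constant on $\Iso(q)$. Therefore $q$ satisfies i), and the set of global minimizers is $\Iso(q)$.
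\fd

\medskip

We denote by $K_N\subset\R^N$ the set of attainable constraints. For $c\in K_N$, let $\mu_N(c)$ be the minimum of $H_N$ and let $S_N(c)$ be the set of open gaps of the minimizers. Theorem \ref{main} says in particular that
$$
(H_0,\dots,H_{N-1}):\ \bigcup_{\ind S\leq N}\R_+^S\longrightarrow K_N
$$
is a bijection.

\subsection{Some special cases}
\noindent$\bullet$ \textbf{The case $N=1$.} The only nonempty set of index at most one is $\{1\}$. Up to translation, the potentials with $S(q)=\{1\}$ are the cnoidal waves \cite{Hochstadt}
$$
q(x)=2\wp(x+\tau/2\,|\,\tau)+2G_2(\tau),\qquad \tau\in{\rm i}\R_{>0}.
$$
Here $\wp$ has periods $1$ and $\tau$, and $G_2,G_4,G_6$ are the Eisenstein series normalized as in \cite{Rejeb}. Along this line $\langle\wp\rangle=-G_2$, and the differential equations of $\wp$ give
$$
\langle\wp^2\rangle=5G_4,\qquad\langle\wp^3\rangle=14G_6-9G_2G_4,\qquad\langle\wp'^2\rangle=24G_2G_4-84G_6 .
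$$
Hence $\mu_1$ has the parametric form
$$
c_0=10G_4-2G_2^2,\qquad \mu_1(c_0)=96G_2G_4-56G_6-16G_2^3 .
$$

\noindent$\bullet$ \textbf{The case $N=2$.} The nonempty sets of index at most two are $\{n\}$ and $\{n,n+1\}$. The potentials with $S=\{n\}$ are the functions $n^2q(nx)$ with $q$ as above. If $H_0=c_0$ for such a potential, then $H_1$ equals
$$
\Gamma_n(c_0):=n^6\mu_1(c_0/n^4).
$$

\begin{Cor}
For $c_0>0$, the sequence $\Gamma_n(c_0)$ is strictly increasing. We have $S_2(c_0,c_1)=\{n\}$ if $c_1=\Gamma_n(c_0)$, and $S_2(c_0,c_1)=\{n,n+1\}$ if $\Gamma_n(c_0)<c_1<\Gamma_{n+1}(c_0)$.
\end{Cor}
\emph{Proof:} Since $\Omega_0=p$, Proposition \ref{frequency} gives $H_0=\sum2\pi nI_n$. So the level $H_0=c_0$ in $\R_+^{\{n,n+1\}}$ is a segment. By (\ref{det}) with $m=2$, the function $H_1$ increases strictly along it from $\Gamma_n(c_0)$ to $\Gamma_{n+1}(c_0)$. Now apply Theorem \ref{main}.
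\fd

\medskip

\noindent$\bullet$ \textbf{Potentials with exactly $N$ open gaps.} These are all critical points of (\ref{problem}), and their Morse index can be computed.

\begin{Cor}
Let $S\subset\N$ have $N\geq1$ elements.
\begin{description}
\item[i)] The map $(H_0,\dots,H_{N-1})$ is injective on $\R_+^S$ and has positive Jacobian.
\item[ii)] A potential with $S(q)=S$ is a critical point of $H_N$ on its constraint set, with Morse index
$$
2\,\#\Big\{n\in\N:\ \prod_{s\in S}(n-s)<0\Big\}.
$$
It is a global minimizer if and only if every block of $S$ avoiding $1$ has even length.
\end{description}
\end{Cor}
\emph{Proof:} A function supported on $N$ points changes sign at most $N-1$ times. So i) follows from Theorem \ref{signs} and (\ref{det}).

By (\ref{det}), there is a unique combination $\Lambda=H_N-\sum_{j=0}^{N-1}a_jH_j$ with $\partial\Lambda/\partial I_n=0$ at $q$ for all $n\in S$. The differentials of the other actions vanish at $q$, so $q$ is critical. The tangent space to the constraint set is given by $\delta I_n=0$ for $n\in S$. On it, the second variation of $\Lambda$ is
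$$
\sum_{n\notin S}\frac{\partial\Lambda}{\partial I_n}\big((\delta u_n)^2+(\delta v_n)^2\big).
$$
Form the matrix $(\omega_j(\cdot))_{0\leq j\leq N}$ with the columns $S$, in increasing order, followed by the column $n$. Its determinant, divided by the determinant (\ref{det}) for $S$, is $\partial\Lambda/\partial I_n$. Reordering the columns shows that this quotient has the sign of $\prod_{s\in S}(n-s)$. The last assertion follows from Theorem \ref{main} and Lemma \ref{index}.
\fd

\subsection{Applications}
The first application shows that finitely many conserved quantities control the distance to a finite-gap torus, with no initial closeness assumed.

\begin{Cor}
Let $q$ be a finite-gap potential and $N\geq\ind S(q)$. If $q_m\in\W^N$ and $H_j(q_m)\to H_j(q)$ for $0\leq j\leq N$, then the distance in $\W^N$ from $q_m$ to $\Iso(q)$ tends to zero.
\end{Cor}
\emph{Proof:} By Lemma \ref{compact}, every subsequence has a further subsequence converging weakly to some $q_*$ which satisfies the same constraints as $q$ and has $H_N(q_*)\leq H_N(q)$. By Theorem \ref{main}, $q_*\in\Iso(q)$. Then $H_N(q_m)\to H_N(q_*)$, so the convergence is strong.
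\fd

\medskip

Next we determine the attainable constraints. The set $K_0$ is a point, with $\mu_0=0$ and $S_0=\emptyset$. The following theorem describes $K_{N+1}$ in terms of $K_N$.

\begin{Thm}\label{range}
Let $c\in K_N$.
\begin{description}
\item[1)] If $\ind S_N(c)<N$, then $\M_N(c)$ is a single torus. Thus $(c,t)\in K_{N+1}$ if and only if $t=\mu_N(c)$.
\item[2)] If $\ind S_N(c)=N$, then $(c,t)\in K_{N+1}$ if and only if $t\geq\mu_N(c)$.
\end{description}
Moreover, for $(c,t)\in K_{N+1}$ we have $\ind S_{N+1}(c,t)=N+1$ if and only if $t>\mu_N(c)$.
\end{Thm}
\emph{Proof:} \textbf{1)} By Theorem \ref{main} at level $N-1$, we have $c_{N-1}=\mu_{N-1}(c_0,\dots,c_{N-2})$. So every element of $\M_N(c)$ is a minimizer at level $N-1$, and these form one torus.

\textbf{2)} Only the attainability of a value $t>\mu_N(c)$ needs proof, and we may assume $N\geq1$. Let $q$ be a minimizer, with actions $I$. Take an $S(q)$-chain $n_1<\dots<n_N$ and any $n_{N+1}>n_N$. Let $A$ be the $N\times(N+1)$ matrix $(\omega_j(n_i))$, with $0\leq j<N$.

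By (\ref{det}), $A$ has a right inverse $B$. It also has a kernel vector $J$ whose entries alternate strictly in sign and whose last entry is positive. The negative entries of $J$ have labels in $S(q)$. So, for a large constant $C$, the sequence
$$
I(y):=I+By+C|y|J,\qquad y\in\R^N,
$$
is nonnegative for all small $y$. It lifts to a family of smooth potentials $q_y$, continuous in $\W^N$ and equal to $q$ at $y=0$, with
$$
H_j(q_y)=c_j+y_j+o(|y|),\qquad 0\leq j<N .
$$
Fix $\eta>0$ so small that on the cube $\max_j|y_j|\leq\eta$ the error terms are less than $\eta/2$ and $H_N(q_y)<t$. Then fix $b>0$ with $H_N(q_y)+b^2>t$ on this cube. For $0\leq a\leq b$ put
$$
q_{y,a,m}(x):=q_y(x)+2a(2\pi m)^{-N}\cos2\pi mx .
$$
By (\ref{H-form}), as $m\to\infty$ and uniformly in $(y,a)$,
$$
H_j(q_{y,a,m})\to H_j(q_y)\quad(j<N),\qquad H_N(q_{y,a,m})\to H_N(q_y)+a^2 .
$$
For large $m$, the function $H_j-c_j$ therefore has opposite signs on the faces $y_j=\pm\eta$. Likewise $H_N-t$ has opposite signs on the faces $a=0$ and $a=b$. By the Poincar\'e--Miranda theorem, these $N+1$ functions have a common zero. The corresponding potential is smooth, so $(c,t)\in K_{N+1}$.

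Finally, by Theorem \ref{main}, a minimizer at level $N+1$ has index at most $N$ exactly when it is also a minimizer at level $N$, that is, when $t=\mu_N(c)$.
\fd

\begin{Cor}
Let $q$ be a smooth potential. Among smooth potentials, the values of $H_0,\dots,H_N$ determine $\Iso(q)$ if and only if $N\geq\ind S(q)$.
\end{Cor}
\emph{Proof:} If $N\geq\ind S(q)$, this is Theorem \ref{main}. Otherwise $H_N(q)$ exceeds the minimum at level $N$. By Theorem \ref{range}, the second case then holds at level $N+1$. Its proof gives smooth potentials with the same $H_0,\dots,H_N$ as $q$ and with arbitrarily large $H_{N+1}$.
\fd

\begin{Cor}
A real sequence $(c_j)_{j\geq0}$ equals $(H_j(q))_{j\geq0}$ for some smooth potential with infinitely many open gaps if and only if
\begin{equation}\label{strict}
c_N>\mu_N(c_0,\dots,c_{N-1})\qquad\text{for all }N\geq0 .
\end{equation}
The inequalities up to level $N$ guarantee that the next one is defined.
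\end{Cor}
\emph{Proof:} Necessity follows from Theorem \ref{main}. Conversely, Theorem \ref{range} shows by induction that $(c_0,\dots,c_{N-1})\in K_N$ and that the minimizers $q_N$ at level $N$ have index $N$. For each $j$, we have $H_j(q_N)=c_j$ as soon as $N>j$. By Lemma \ref{compact} and a diagonal argument, a subsequence converges in $C^\infty$ to a potential $q$ with $H_j(q)=c_j$ for all $j$. By (\ref{strict}) and Theorem \ref{main}, $\ind S(q)=\infty$.
\fd

\section{The minimum problem for almost periodic potentials}
Theorem \ref{signs} does not require the slits to be based at multiples of $\pi$. This allows us to drop periodicity.

Let $\mathcal A$ be the space of smooth real functions on $\R$ which, together with all their derivatives, are almost periodic in the sense of Bohr. The mean is now arbitrary. Formula (\ref{H-def}) defines the $H_j$ on $\mathcal A$. We call $q\in\mathcal A$ a \emph{finite-gap potential} if it satisfies an equation (\ref{stationary}). We use the following classical facts \cite{Novikov,DMN,JM}: the spectrum $E$ of such a potential is a finite-gap set, $H_j(q)=H_j(E)$ for all $j$, and every finite-gap set arises in this way.

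\begin{Lemma}\label{open}
Let $E$ be a $g$-gap set.
\begin{description}
\item[i)] If $\widetilde E\neq E$ is a finite-gap set with $H_j(\widetilde E)=H_j(E)$ for $-1\leq j\leq2g-1$, then $\widetilde E$ has more than $g$ gaps and $H_{2g}(\widetilde E)>H_{2g}(E)$.
\item[ii)] The map $(H_{-1},\dots,H_{2g-1})$ is a homeomorphism from the space of $g$-gap sets onto an open subset of $\R^{2g+1}$.
\end{description}
\end{Lemma}
\emph{Proof:} By Theorem \ref{signs}, the function $d=\widetilde h-h$ changes sign at least $2g$ times. It is negative at no more than $g$ points. So it changes sign exactly $2g$ times, its last sign is positive, and it is positive at $g+1$ points or more. This proves i).

The $g$-gap sets are parametrized by their endpoints, which range over an open subset of $\R^{2g+1}$. The map in ii) is continuous, and it is injective by i). Invariance of domain completes the proof.
\fd

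\begin{Thm}\label{almost}
Let $E$ be a $g$-gap set, and let $q\in\mathcal A$ satisfy $H_j(q)=H_j(E)$ for $-1\leq j\leq2g-1$. Then
\begin{equation}\label{ap}
H_{2g}(q)\geq H_{2g}(E),
\end{equation}
with equality if and only if $q$ is a finite-gap potential with spectrum $E$. For $0\leq N<2g$, no finite-gap potential with spectrum $E$ solves (\ref{problem}) in $\mathcal A$.
\end{Thm}
\emph{Proof:} Suppose first that $q$ is periodic, with any period. Rescale it, subtract its mean, apply Lemma \ref{exist} at level $2g$, and undo the two normalizations. This gives a finite-gap potential $q_*$ with the same $H_{-1},\dots,H_{2g-1}$ as $q$ and with $H_{2g}(q_*)\leq H_{2g}(q)$. Lemma \ref{open} i), applied to the spectrum of $q_*$, gives (\ref{ap}).

Now let $q\in\mathcal A$ be arbitrary. For large $L$, take a smooth cutoff supported in $(0,L)$ and equal to $1$ on $[1,L-1]$, with each derivative bounded independently of $L$. Multiply $q$ by it and extend the product with period $L$. The resulting functions $q_L$ satisfy $H_j(q_L)\to H_j(q)$ for every $j$. By Lemma \ref{open} ii), for large $L$ there is a $g$-gap set $E_L$ with $H_j(E_L)=H_j(q_L)$ for $j<2g$, and $E_L\to E$. The periodic case gives $H_{2g}(q_L)\geq H_{2g}(E_L)$, and (\ref{ap}) follows in the limit.

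Suppose that equality holds, so that $q$ is a minimizer in $\mathcal A$. The variational derivatives $\varphi_j=\delta H_j/\delta q$, for $-1\leq j\leq2g$, belong to $\mathcal A$. The Jacobian matrix at the origin of the map
$$
(t_i)\longmapsto\Big(H_j\big(q+\textstyle\sum_it_i\varphi_i\big)\Big)_{-1\leq j\leq2g}
$$
is the Gram matrix $\langle\varphi_i\varphi_j\rangle$. It must be singular, since otherwise $H_{2g}$ could be lowered with the constraints fixed. An almost periodic function whose square has mean zero vanishes identically. So the $\varphi_j$ are linearly dependent, which means that $q$ is a finite-gap potential. Its spectrum is $E$ by Lemma \ref{open} i). The converse is clear.

Finally, let $N<2g$. By Lemma \ref{open} ii), there are $g$-gap sets near $E$ with the same $H_{-1},\dots,H_{N-1}$ and a smaller $H_N$. This proves the last assertion.
\fd

\end{document}
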